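\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Lem}[Teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Rem}[Teo]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\rT}{\mathrm T}
\newcommand{\rH}{\mathrm H}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ham}{\mathrm{Ham}}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\supp}{supp}

\title[Hofer geodesics of bounded $\gamma$-diameter]{Hofer geodesics of bounded $\gamma$-diameter\\ on the cotangent bundle of a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

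\begin{document}

\begin{abstract}
Sorrentino and Viterbo used the Calabi invariant to show that, on the unit disc bundle in $\rT^*\T^n$, the asymptotic Hofer distance can exceed the asymptotic $\gamma$-distance. We prove that for $n\ge3$ strict inequality also occurs on the whole of $\rT^*\T^n$, where volume gives no lower bound, and that the gap can be maximal. We construct an autonomous flow which is a globally minimizing Hofer geodesic and stays in an arbitrarily small $\gamma$-ball, for all coefficient fields at once. It follows that $0\le\gamma_\infty\le d^H_\infty$ is the only relation between the two asymptotic distances, and that symplectic homogenization need not converge in the Hofer distance.
\end{abstract}

\maketitle

\section{Introduction}

The iterates of a compactly supported Hamiltonian diffeomorphism of $\rT^*\T^n$ move away from the identity at two rates: $d^H_\infty$ for the Hofer distance and $\gamma_\infty$ for Viterbo's $\gamma$-distance. The second rate is the oscillation of the homogenized Hamiltonian \cite{V2}, and it is a lower bound for the first (see also \cite{MVZ}). This article is about how far apart they can be.

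The question goes back to Siburg \cite{Sib}, who asked whether the asymptotic Hofer distance of a convex Hamiltonian on the unit disc bundle $B^*\T^n$ equals Mather's $\beta(0)$. Sorrentino and Viterbo \cite{SV} identified $\beta(0)$ with $\gamma_\infty$ and gave convex examples with $\gamma_\infty<d^H_\infty$. Their lower bound for $d^H_\infty$ is the Calabi invariant divided by the volume of $B^*\T^n$. As Monzner and Zapolsky point out \cite[Section 1.4]{MZ}, it concerns the distance in which the competing Hamiltonians are confined to the disc bundle, and it is not available in infinite volume. On $\rT^*\T^1$ the gap actually closes: building on Polterovich and Siburg \cite{PS}, they show that $\gamma_\infty=d^H_\infty$ there for every autonomous Hamiltonian.

We show that for $n\ge3$ there is a gap which survives when the competitors may have arbitrary compact support. We construct an autonomous $H$ with $0\le H\le1$ such that, for all $t\in\R$,
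\[
d^H(\id,\varphi_H^t)=|t|,\qquad \gamma(\id,\varphi_H^t)\le\e ,
\]
whatever field is used to define $\gamma$ (Theorem \ref{main}). Every pair $0\le a\le b$ is then of the form $(\gamma_\infty,d^H_\infty)$ (Corollary \ref{pairs}), every $\gamma$-ball contains a Hofer flat of infinite rank (Corollary \ref{flats}), and Viterbo's homogenization theorem fails for the Hofer distance (Corollary \ref{homog}). Unlike those of \cite{SV}, our Hamiltonians are not fiberwise convex. We do not settle the case $n=2$, nor the non-autonomous case for $n=1$.

The Hamiltonian $H$ vanishes near two closed sets. Avoiding the first bounds $\gamma$ in characteristic $2$, and avoiding the second bounds it in all other characteristics. On the other hand, the zero section does not detect the first set over $\Q$, nor the second over $\F_2$. After a rescaling, a min-max value weighted by the $2$-adic valuation detects neither, and this gives the Hofer lower bound.

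Several ideas come from earlier work. The closest is that of Kawamoto and Shelukhin \cite{KaS}, who proved that on $\mathbb{CP}^n$, $n>1$, the spectral norm is unbounded over $\Z$, although it is bounded over all fields. Spectral invariants weighted by a $p$-adic valuation appear, for projective spaces, in \cite{Ar}. Making Floer theory depend on the characteristic by means of torsion goes back to Abouzaid and Seidel \cite{AS} and to Lazarev and Sylvan \cite{LS}. For Lagrangians meeting cleanly along a circle in dimension six, see Smith and Wemyss \cite{SW}. Our proofs do not rely on these results and use only generating functions.

\section{The two distances}

We write Hamilton's equations as $\dot q=\partial_pH$, $\dot p=-\partial_qH$, denote the flow by $\varphi^t_H$, and put $\varphi_H=\varphi^1_H$. The Hamiltonian $H\#F=H_t+F_t\circ(\varphi^t_H)^{-1}$ generates $\varphi_H^t\varphi_F^t$. Let $\T^n=\R^n/\Z^n$. For $U\subset\rT^*\T^n$ open, $\Ham_0(U)$ is the group of time-one maps of smooth Hamiltonians with compact support in $U$.

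\subsection{The Hofer distance}
For $\varphi\in\Ham_0(\rT^*\T^n)$ put
\[
d^H(\id,\varphi)=\inf_{\varphi_F=\varphi}\int_0^1\Osc F_t\,dt,\qquad
d^H_\infty(\id,\varphi)=\lim_{k\to\infty}\frac{d^H(\id,\varphi^k)}k .
\]
The infimum is always over \emph{all} compactly supported $F$ on $\rT^*\T^n$. Restricting the supports can only increase it.

\subsection{The $\gamma$-distance}
Let $N$ be a closed connected manifold. A \emph{Hamiltonian} on $\rT^*N$ will be a bounded smooth function on $[0,1]\times\rT^*N$ with complete flow. Its support is the closure of the union of the supports of the $H_t$.

The Lagrangian $\varphi_H(0_N)$ has a generating function $S_H$ on $E=N\times\R^k$ which equals a nondegenerate quadratic form $Q$ on $\R^k$ outside a compact set (a GFQI). We normalize its value at each fiber-critical point to be the action $\int(p\dot q-H)\,dt$ of the corresponding trajectory. Then $S_H$ is unique up to stabilization and fiber-preserving diffeomorphism. It can be chosen smoothly along Hamiltonian isotopies, starting from a quadratic form if the isotopy starts at $0_N$. These facts are due to Sikorav, Viterbo and Th\'eret \cite{Sik,V1,Th}. Along the flow of $H$ one has $\partial_tS_t=-H_t$ at fiber-critical points. Note that $S_H$ depends only on $H$ near the trajectories issuing from $0_N$.

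Write $S^c=\{S\le c\}$, and $S^{-\infty}$ for a very low sublevel set. Let $u\in\rH^*(E,S^{-\infty})$ be the Thom class of the negative space of $Q$. For $0\neq\alpha\in\rH^*(N)$, the number $c(\alpha,S)$ is the infimum of the $c$ for which $\alpha u\ne0$ in $\rH^*(S^c,S^{-\infty})$. It is a critical value of $S$. Fiberwise sums and differences over $N$ are written $\oplus$ and $\ominus$.

Let $\varphi\in\Ham_0(\rT^*\T^n)$, and let $(q,p)\mapsto(q',p')$ be its lift to $\R^{2n}$. The Lagrangian $\{(q,p';\,p-p',\,q'-q)\}$ compactifies in $\rT^*(\T^n\times S^n)$, where $S^n=\R^n\cup\{\infty\}$. Let $S$ be its GFQI, with critical value $0$ over $p'=\infty$, and let $\mu$ be the top class. With coefficients in a field $\K$, set
\[
c_+(\varphi)=c(\mu,S),\qquad c_-(\varphi)=c(1,S),\qquad \gamma_\K(\id,\varphi)=c_+(\varphi)-c_-(\varphi),
\]
and $\gamma_{\K,\infty}(\id,\varphi)=\lim_k\gamma_\K(\id,\varphi^k)/k$. By \cite{V1,V2}, $c_+(\varphi_H)$ is nondecreasing in $H$, $c_-(\varphi)=-c_+(\varphi^{-1})$, and $\gamma_\K$ is a bi-invariant distance with $\gamma_\K\le d^H$. Both distances are invariant under conjugation by translations. Conjugation by $(q,p)\mapsto(q,\lambda p)$, $\lambda>0$, multiplies both by $\lambda$.

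\section{Min-max values with valued coefficients}

Our coefficient rings $R$ carry a valuation $v$, with $v(0)=+\infty$. Either $R$ is $\Z$ or a field and $v$ is trivial, or $R=\Q$ and $v=s\,v_2$, where $s>0$ and $v_2$ is the $2$-adic valuation. In the second case we use the subscript $s$ instead of $R$. The subscript $\Q$ always refers to the trivial valuation.

Let $S$ be a continuous function on $E$ with $S-Q$ bounded. Let $\cV^c_S$ be the subsheaf of the constant sheaf $R$ whose stalk at $e$ is the subgroup
\[
\{a\in R:\ S(e)+v(a)>c\}.
\]
We take cohomology with supports in the closed sets on which $S$ is bounded below. The constant sheaf then has cohomology $\rH^*(E,S^{-\infty};R)$.

\begin{Def}
$\ell_R(S)$ is the supremum of the $c$ such that $u$ lifts to $\rH^*(\cV_S^c)$. For a Hamiltonian $H$ we put $\sigma_R(H)=-\ell_R(S_H)$.
\end{Def}

\begin{Lem}\label{ell}
\begin{enumerate}
\item If $v$ is trivial, then $\ell_R(S)=c(1,S)$.
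\item $\ell_\Z(S)\le\ell_s(S)$, and $\ell_{\lambda s}(\lambda S)=\lambda\ell_s(S)$ for $\lambda>0$.
\item $\ell_R(S\oplus S')\ge\ell_R(S)+\ell_R(S')$.
\item $\ell_R$ is nondecreasing, commutes with adding constants, and is invariant under diffeomorphisms of $E$ and under stabilization. Moreover $\ell_R(Q)=0$.
\item For a GFQI $S$, $\ \liminf_{s\to0}\ell_s(S)\ge\ell_\Q(S)$ and $\liminf_{s\to\infty}\ell_s(S)\ge\ell_{\F_2}(S)$.
\end{enumerate}
\end{Lem}

\begin{proof}
For trivial $v$, the sheaf $\cV^c_S$ is $R_{\{S>c\}}$, whose cohomology is $\rH^*(E,S^c;R)$. This gives (1). Part (2) is read off the stalks. Multiplication maps $\cV^a_S\otimes\cV^b_{S'}$ to $\cV^{a+b}_{S\oplus S'}$, and a product of Thom classes is a Thom class. This gives (3).

In (4), invariance under diffeomorphisms holds because $\pm u$ are the generators of the lowest nonzero integral group. Stabilization by $Q'$ does not decrease $\ell_R$, by (1)--(3). For the converse, restrict a lift of the Thom class to $E\times\R^d$, where $\R^d$ is the negative space of $Q'$. There $\cV^c_{S\oplus Q'}$ is contained in the pull-back of $\cV^c_S$, and the supports are proper over $E$. So integration along $\R^d$ lifts $u$ to $\rH^*(\cV^c_S)$. In particular $\ell_R(Q)=\ell_R(0)=0$. The rest of (4) is clear.

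For (5), let $c<\ell_\Q(S)$ be a regular value. Then $u$ is torsion in the finitely generated group $\rH^*(S^c,S^{-\infty};\Z)$, so a multiple $mu$ with $m\geq1$ lifts to $\rH^*(\Z_{\{S>c\}})$. Division by $m$ maps $\Z_{\{S>c\}}$ into $\cV_S^{c-sv_2(m)}$. Hence $\ell_s(S)\ge c-sv_2(m)$.

Now let $c<\ell_{\F_2}(S)$, and let $-M<c$ lie below all critical values. Consider the exact sequence
\[
0\to\mathcal W\to\Z_{\{S>-M\}}\to(\F_2)_{\{-M<S\le c\}}\to0 .
\]
The class $u$ maps to zero in $\rH^*(S^c,S^{-M};\F_2)$, so it lifts to $\rH^*(\mathcal W)$. The nonzero stalks of $\mathcal W$ are $\Z$ where $S>c$ and $2\Z$ where $-M<S\le c$. Thus $\mathcal W\subset\cV^c_S$ for $s\ge c+M$, and then $\ell_s(S)\ge c$.
\end{proof}

We need a standard deformation argument.

\begin{Lem}\label{deform}
Let $f_t$, $t\in[0,1]$, be a smooth family of functions on a complete Riemannian manifold. Suppose that $\partial_tf_t$ is bounded and that $|df_t|$ is bounded away from zero outside a compact set. Suppose that $a(t)\le\partial_tf_t\le b(t)$ at the critical points of $f_t$, with $a\le b$ continuous. Then for each $\e>0$ there is a diffeomorphism $\psi$ with
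\[
\textstyle\int_0^1a-\e\ \le\ f_1\circ\psi-f_0\ \le\ \int_0^1b+\e .
\]
If the $f_t$ are GFQI and the inequalities hold at all fiber-critical points, then $\psi$ can be taken fiber-preserving.
\end{Lem}

\begin{proof}
Take $m(t)$ smooth and $\e$-close to $a(t)$. Take a smooth $\chi_t$ with values in $[0,1]$ which vanishes near the critical points and equals $1$ where $\partial_tf_t\notin(a-\e,b+\e)$. The vector field $\chi_t(m-\partial_tf_t)\nabla f_t/|\nabla f_t|^2$ is bounded. Along its flow $f_t$ has derivative $(1-\chi_t)\partial_tf_t+\chi_tm\in[a-\e,b+\e]$. For the last statement, use the gradient in the fibers.
\end{proof}

\begin{Prop}\label{sigma}
\begin{enumerate}
\item $\sigma_R(0)=0$ and $\sigma_R(H+a)=\sigma_R(H)+a$ for $a\in\R$. If $F$ has compact support, then $\int\min F_t\,dt\le\sigma_R(H+F)-\sigma_R(H)\le\int\max F_t\,dt$.
\item $\sigma_R(H\#F)\le\sigma_R(H)+\sigma_R(F)$.
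\item If $H,F$ have compact support and $\varphi_H=\varphi_F$, then $\sigma_R(H)\le\int\max F_t\,dt$. In particular $\sigma_R(H)\le d^H(\id,\varphi_H)$ when $N=\T^n$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) At a critical point of $S_{H+\lambda F}$, the derivative in $\lambda$ is minus the integral of $F$ along the corresponding trajectory. Apply Lemmas \ref{deform} and \ref{ell}(4).

(2) We follow \cite{V1}. Let $S_t$ generate $\varphi^t_H\varphi_F(0_N)$, going from $S_F$ to $S_{H\#F}$. Let $S'_t$ generate $\varphi^t_H\varphi_H^{-1}(0_N)$, with $S_1'$ quadratic. Both are normalized to have $t$-derivative $-H_t$ at fiber-critical points. So $\partial_t(S_t\ominus S'_t)=0$ at critical points, and
\[
\ell_R(S_{H\#F})=\ell_R(S_1\ominus S_1')=\ell_R(S_F\ominus S_0')\ge\ell_R(S_F)+\ell_R(-S_0').
\]
For $F=0$ the equalities give $\ell_R(-S'_0)=\ell_R(S_H)$.

(3) As a function of the initial point, the action is the compactly supported primitive of $\varphi_H^*(p\,dq)-p\,dq$. Hence we may take $S_H=S_F$, and (1) applies.
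\end{proof}

By cutting off away from the trajectories of $0_N$, we also get $|\sigma_R(H)|\le\sup|H|$ for every Hamiltonian.

\section{Carriers of the zero section}

All valuations in this section are trivial. The following notion is a variant of the superheavy sets of Entov and Polterovich \cite{EP}; see also \cite{MVZ}.

\begin{Def}
A closed set $A\subset\rT^*N$ is an \emph{$R$-carrier with constant $C$} if $\sigma_R(H)\le C$ for every Hamiltonian $H$ whose support misses $A$.
\end{Def}

Our first criterion is proved by a spectrality argument of the kind used in \cite{Sey}.

\begin{Lem}\label{absorb}
Let $G:\rT^*N\to[0,1]$ be smooth and constant outside a compact set. If $\sigma_R(\tau G)<\tau$ for some $\tau>0$, then $\supp(1-G)$ is an $R$-carrier. Its constant depends only on $G$ and $\tau$.
\end{Lem}

\begin{proof}
Put $G'=1-G$ and $A=\supp G'$, and let $H$ be supported off $A$. Then $H=(H-\tau G)\#\tau G$, so
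\begin{equation}\label{jump}
\sigma_R(H)\le\sigma_R(H+\tau G')-\tau+\sigma_R(\tau G)<\sigma_R(H+\tau G').
\end{equation}
Let $C$ bound the absolute values of the actions of the time-one trajectories of $\lambda G'$ issuing from $0_N$, for $0\le\lambda\le\tau$. A trajectory of $H+\lambda G'$ is either a trajectory of $\lambda G'$ in $A$ or a trajectory of $H$ outside $A$. So every critical value of $S_{H+\lambda G'}$ outside $[-C,C]$ is a critical value of $S_H$.

The function $\lambda\mapsto\sigma_R(H+\lambda G')$ is continuous and nondecreasing. If $\sigma_R(H)>C$, its values on $[0,\tau]$ are critical values of $-S_H$, so it is constant by Sard's theorem. This contradicts \eqref{jump}.
\end{proof}

\begin{Lem}\label{family}
Let $\Phi:W\to\R$ be a proper smooth function whose only critical value is $0$. Let $\K$ be a field with $\rH^*(W,\{\Phi\ge1\};\K)\ne0$. Let $\Sigma:N\times W\to\R$ be smooth and equal to $\Phi$ outside a compact set. Then the compact set
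\[
L_\Sigma=\{(q,\partial_q\Sigma(q,w)):\ \partial_w\Sigma(q,w)=0\}
\]
is a $\K$-carrier with constant $C=2\max|\Sigma-\Phi|$.
\end{Lem}

\begin{proof}
Let $H$ be supported off $L_\Sigma$, and let $S_t$ generate $\varphi^t_H(0_N)$, with $S_0=Q$. At a critical point of $S_t-\Sigma$ on $E\times W$, the $t$-derivative is the value of $-H_t$ at a point of $L_\Sigma$, hence zero. Give $W$ a metric with $|d\Phi|=1$ outside a compact set. Lemma \ref{deform} provides $\psi$ with
\begin{equation}\label{close}
|(S_H-\Phi)\circ\psi-(Q-\Phi)|\le C+\e .
\end{equation}

For a function $f$ on a manifold $M$, let $\ell(f)$ be the supremum of the $c$ for which $\rH^*(M,f^c;\K)\to\rH^*(M,f^{-\infty};\K)$ is onto. For a GFQI $S$ this is $\ell_\K(S)$, because $u$ generates the target over $\rH^*(N)$. Moreover $\ell(S-\Phi)=\ell(S)$ by the K\"unneth formula. Indeed, after arbitrarily small perturbations of $S$ and $\Phi$, the filtered Morse complex of $S-\Phi$ is the tensor product of those of $S$ and $-\Phi$. The second factor is concentrated near level $0$ and has nonzero cohomology. So \eqref{close} gives $|\ell_\K(S_H)|\le C+\e$.
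\end{proof}

We now describe an intersection with the zero section which can be seen only in characteristic $2$.

\begin{Def}
A closed set $Z\subset\rT^*N$ \emph{meets the zero section in a twisted circle} if there are an open set $\Omega\subset N$ diffeomorphic to $\R^n$ and a smooth $g:\Omega\to\R$ such that:
\begin{itemize}
\item the critical set of $g$ is a Morse--Bott circle $\Theta$ with non-orientable negative bundle;
\item $Z\cap0_N=\Theta$, and $Z$ coincides with the graph of $dg$ in a neighborhood of that graph.
\end{itemize}
\end{Def}

\begin{Lem}\label{local}
In this situation, let $O$ be an open set containing $0_N$ and the graph of $dg$. Then $O\setminus Z$ contains a compact set which is a $\K$-carrier for every field of characteristic $\ne2$, with a constant independent of $\K$.
\end{Lem}

\begin{proof}
Identify $\Omega$ with $\R^n$. The function $h(q,x)=g(q)-g(x)$ is Morse--Bott along the torus $\Theta\times\Theta$, and its negative bundle is non-orientable. Let $P$ be a closed tubular neighborhood given by the Morse--Bott lemma. In characteristic $\ne2$, a torus has no cohomology with coefficients in a nontrivial sign local system. The Thom isomorphism therefore gives
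\begin{equation}\label{acyclic}
\rH^*(P,P\cap\{h\le-a\};\K)=0\quad\text{for all small }a>0 .
\end{equation}

Put $\delta=8\max_P|q-x|$. Fix a smooth $\kappa:\R^n\to[0,1]$, equal to $1$ near $0$ and supported in the open ball of radius $2$. Fix a closed ball $B\subset\R^n$ whose interior contains all points at distance at most $1+2\delta\max|\nabla\kappa|$ from $\Theta$. Fix also compactly supported functions $\chi_0,\chi_1:\R^{2n}\to[0,1]$, where $\chi_0$ is supported in $P$ and equals $1$ near $\Theta\times\Theta$, and $\chi_1=1$ near $B\times B$. Finally let $\e>0$ be small and put $\tau=2\e\delta$.

\smallskip
\emph{Step 1: a Hamiltonian.} Let $V=\{q\in B,\ |p-dg(q)|\le3\e\}$. For small $\e$ we have $V\subset O$, the set $Z\cap V$ lies in the graph of $dg$, and every $x\in B$ with $|dg(x)|\le3\e$ is within distance $1$ of $\Theta$. The following prescriptions are then compatible, so they are satisfied by a smooth $G:\rT^*N\to[0,1]$:
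\begin{itemize}
\item $G=\kappa\big((p-dg(q))/\e\big)$ near $V$;
\item $G=0$ near the closure of $0_N\setminus V$;
\item $G=1$ near $Z$ and outside a compact subset of $O$.
\end{itemize}
The flow of $G$ fixes $0_N\setminus V$. The trajectory of a point $(x,0)\in V$ conserves $\eta=p-dg(q)$ and stays in $V$ up to time $\tau$. At that time
\begin{equation}\label{traj}
\eta=-dg(x),\qquad q=x+2\delta\,\nabla\kappa(\eta/\e).
\end{equation}

\smallskip
\emph{Step 2: its generating function.} For $q\in\Omega$ and fiber variables $(x,\eta)\in\R^{2n}$, put
\[
Q=g(q)-g(x)+\langle\eta,q-x\rangle,\qquad S_\chi=Q-\tau\chi(q,x)\,\kappa(\eta/\e).
\]
In the fiber coordinates $y=q-x$ and $\zeta=\eta+\int_0^1dg(x+ty)\,dt$ we have $Q=\langle\zeta,y\rangle$. So for compactly supported $\chi$, the function $S_\chi$ extends by this quadratic form to $E=N\times\R^{2n}$.

Consider a fiber-critical point of $S_{\chi_1}$ in $\supp\chi_1\times\{|\eta|\le2\e\}$. It satisfies $|dg(x)|=O(\e)$ and $|q-x|\le2\delta\max|\nabla\kappa|$. For small $\e$ it follows that $x,q\in B$, so the fiber-critical equations are exactly \eqref{traj}. The point generates $(q,dg(q)+\eta)$, and the value of $S_{\chi_1}$ there is the action of the trajectory. Outside that compact set $S_{\chi_1}=Q$, which generates the remaining, fixed, part of $0_N$. Thus $S_{\chi_1}=S_{\tau G}$.

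Now let $\chi_t=(1-t)\chi_0+t\chi_1$. A critical point of $S_{\chi_t}$ in the support of $\partial_tS_{\chi_t}$ would satisfy $|dg(q)|+|dg(x)|=O(\e)$. For small $\e$ this forces $\chi_0=\chi_1$ near $(q,x)$, so there are no such points. By Lemma \ref{deform}, $\sigma_\K(\tau G)=-\ell_\K(S_{\chi_0})$.

\smallskip
\emph{Step 3: the estimate.} Let $D=P\times\{|\eta|\le2\e\}$ and $Y=\{Q\le-\e\delta\}$. Then $\{S_{\chi_0}\le-\e\delta\}\subset Y\cup D$. On $D$ we have $|Q-h|\le\e\delta/4$, hence
\[
D\cap Y\ \subset\ D\cap\{h\le-\e\delta/2\}\ \subset\ \{Q\le-\e\delta/4\}.
\]
The Thom class is defined in $\rH^*(E,\{Q\le-\e\delta/4\})$. Its restriction to $\rH^*(Y\cup D,Y)\cong\rH^*(D,D\cap Y)$ factors through $\rH^*(D,D\cap\{h\le-\e\delta/2\})$, which vanishes by \eqref{acyclic}. So $\ell_\K(S_{\chi_0})\ge-\e\delta$, that is, $\sigma_\K(\tau G)\le\tau/2$. Neither $G$ nor $\tau$ depends on $\K$, and Lemma \ref{absorb} shows that $\supp(1-G)$ is the required set.
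\end{proof}

It remains to produce a twisted circle from a function $\Phi$ as in Lemma \ref{family}. This is the only place where $n\ge3$ is used.

\begin{Lem}\label{model}
Let $n\ge3$ and $r>0$. There are a proper smooth function $\Phi:W\to\R$ and a compactly supported smooth map $\pi:W\to\R^n$ with $|\pi|<r$ such that:
\begin{enumerate}
\item the only critical value of $\Phi$ is $0$, and $\rH^*(W,\{\Phi\ge1\};\F_2)\ne0$;
\item the set $\Lambda=\{(\pi(w),\eta):\ d\Phi(w)=\eta\circ d\pi(w)\}\subset\rT^*\R^n$ is closed and meets the zero section in a twisted circle, with $|dg|<r$ on $\Omega$.
\end{enumerate}
\end{Lem}

\begin{proof}
Replacing $(\Phi,\pi)$ by $(\lambda^2\Phi,\lambda\pi)$ replaces $\Lambda$ by $\lambda\Lambda$, so we may ignore $r$.

Let $\Delta$ be the closed unit disc in $\R^2\times\{0\}\subset\R^n$, and $\Theta=\partial\Delta$. In tubular coordinates $(\theta,y,z)\in S^1\times\mathbb C\times\R^{n-3}$ near $\Theta$, put
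\[
g_0=\mathrm{Re}(e^{i\theta}y^2)+|z|^2 .
\]
Its negative bundle is a M\"obius band. Extend $g_0$ to $S^n$ with finitely many other critical points, none on $\Delta$ and none at level $0$. Take a Morse function $f$ on $\T^2$ whose only critical point at level $0$ is a saddle, near which $f=\xi_1\xi_2$. After multiplying $f$ by a large constant, its other critical values exceed $\max|g_0|$ in modulus, and the chart $(\xi_1,\xi_2)$ is as large as we like.

Let $\Phi_0=g_0+f$ on $S^n\times\T^2$. For small $a>0$, its critical set in $\{|\Phi_0|\le a\}$ is the Morse--Bott circle $\Theta\times\{0\}$. Let $W=\{|\Phi_0|<a\}$. Let $\Phi$ be $\Phi_0$ followed by a diffeomorphism $(-a,a)\to\R$ which is the identity on $[-a/2,a/2]$. Then (1) holds, by the Thom isomorphism modulo $2$.

The disc $\Delta\times\{0\}$ need not lie in $W$, so we move it there. Put $g=\nu\circ g_0$, where $\nu:\R\to(-a/2,a/2)$ is the identity near $0$ and $0<\nu'\le1$. Let $b=(b_1,b_2)$, where $b_2=g-g_0$ and $b_1:S^n\to[0,1]$ equals $0$ near $\Theta$ and $1$ on $\supp b_2$. Near $\Delta\times\{0\}$ define
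\[
\Psi(x,\xi)=(x',\,\xi+b(x)),
\]
where $x'$ is the image of $x$ under the flow of $Y=\nabla g_0/|\nabla g_0|^2$ for time $-\xi_1b_2(x)-\xi_2b_1(x)$. Near $\Theta$ this time is zero and $x'=x$. Since $b_1b_2=g-g_0$,
\[
\Phi_0\circ\Psi(x,\xi)=g(x)+\xi_1\xi_2 .
\]
Along $\xi=0$ the map $\Psi$ is injective, and its Jacobian determinant is $1+d(b_1b_2)(Y)=\nu'(g_0)>0$. So $\Psi$ provides a chart of $W$ containing a set $M=\overline V\times\overline D$, where $V$ is a neighborhood of $\Delta$ and $D$ is a small disc about $0$, in which $\Phi=g(x)+\xi_1\xi_2$.

Choose $\pi$ compactly supported, with $\pi(x,\xi)=x$ near $M$. The points of $M$ contribute to $\Lambda$ the graph of $dg$ over $\overline V$. Let $\Lambda'$ be the contribution of $W\setminus\operatorname{int}M$. There $d\Phi\neq0$, so $\Lambda'$ misses the zero section. It is closed, because only points of the compact set $\supp\pi$ contribute.

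A point $w\notin\operatorname{int}M$ contributes a point of the graph over $\Delta$ exactly when
\[
\pi(w)\in\Delta\quad\text{and}\quad d\Phi(w)=dg(\pi(w))\circ d\pi(w).
\]
These conditions force $dg(\pi(w))\ne0$, hence $\pi(w)\notin\partial\Delta$. They therefore define a closed submanifold of codimension $(n-2)+\dim W>\dim W$ in the space of $1$-jets over the regular points of $\Phi$. The jet of $\pi$ avoids it near $\partial M$ and outside $\supp\pi$. By Thom's transversality theorem, it avoids it on all of $W\setminus\operatorname{int}M$ after a small compactly supported perturbation away from $M$. Then $\Lambda'$ misses the graph of $dg$ over a small convex neighborhood $\Omega$ of $\Delta$. This proves (2).
\end{proof}

\section{Main results}

Throughout this section $n\ge3$.

\begin{Teo}\label{main}
For every $\e>0$ there are a compact set $X$ and an open set $U$, with $X\subset U\subset\{|p|<\e\}\subset\rT^*\T^n$, such that:
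\begin{enumerate}
\item $\gamma_\K(\id,\varphi)\le\e$ for every $\varphi\in\Ham_0(U)$ and every field $\K$;
\item if $H:\rT^*\T^n\to[0,1]$ is smooth, compactly supported and equal to $1$ near $X$, then $d^H(\id,\varphi^t_H)=|t|$ for all $t\in\R$.
\end{enumerate}
In particular, if such an $H$ is supported in $U$, then for every field $\K$
\[
\gamma_{\K,\infty}(\id,\varphi_H)=0,\qquad d^H_\infty(\id,\varphi_H)=\Osc H=1 .
\]
\end{Teo}

\begin{Cor}\label{pairs}
For all $0\le a\le b$ there is an autonomous $F$, supported in the interior of $B^*\T^n$, with $d^H_\infty(\id,\varphi_F)=b$ and $\gamma_{\K,\infty}(\id,\varphi_F)=a$ for every field $\K$.
\end{Cor}

\begin{Cor}\label{flats}
For every $\e>0$ there is a homomorphism $t\mapsto\varphi_t$ from the group of finitely supported real sequences to $\Ham_0(\rT^*\T^n)$ such that $d^H(\id,\varphi_t)=\max_jt_j-\min_jt_j$ and $\gamma_\K(\id,\varphi_t)\le\e$ for every field $\K$.
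\end{Cor}

Recall from \cite{V2} that the time-one maps of $H_k(q,p)=H(kq,p)$ converge for $\gamma$ to that of a compactly supported Hamiltonian $\overline H(p)$, and that $\gamma_\infty(\id,\varphi_H)=\Osc\overline H$.

\begin{Cor}\label{homog}
There is a compactly supported $H$ with $\overline H=0$ and $d^H(\id,\varphi_{H_k})=1$ for all $k\ge1$.
\end{Cor}

The theorem rests on two propositions. The first says that $\gamma$ is controlled by the motion of one cotangent fiber. Identify the universal cover of $\rT^*\T^n$ with $\rT^*\R^n\subset\rT^*S^n$ through $(x,\eta)=(p,-q)$, so that the fiber $\{q=0\}$ becomes the zero section. A compactly supported $H$ on $\rT^*\T^n$ lifts, and extends by zero, to a Hamiltonian $\widetilde H$ on $\rT^*S^n$.

\begin{Prop}\label{fiber}
If $H\ge0$ is compactly supported in $\{|p|<\rho\}$, then over any field $\K$
\[
c_+(\varphi_H)\le(n+1)\big(\sigma_\K(\widetilde H)+2\sqrt n\,\rho\big).
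\]
\end{Prop}

Call a closed set $Z\subset\rT^*\T^n$ a \emph{barrier} for a class of fields if, for each $\rho$, a single constant bounds $\gamma_\K(\id,\cdot)$ on $\Ham_0(\{|p|<\rho\}\setminus Z)$ for all $\K$ in the class.

\begin{Prop}\label{barriers}
There are compact sets $A_1,A_2\subset\rT^*\T^n$ and closed sets $Z_1,Z_2\subset\{|q|\le1/10\}$, with $A_i\cap Z_i=\emptyset$, such that:
\begin{enumerate}
\item $A_1$ is a $\Q$-carrier and $Z_1$ is a barrier for the fields of characteristic $2$;
\item $A_2$ is an $\F_2$-carrier and $Z_2$ is a barrier for the fields of characteristic $\ne2$.
\end{enumerate}
\end{Prop}

In the proofs, $\beta_\rho(p)$ is a smooth function with values in $[0,1]$, equal to $1$ on $\{|p|\le\rho\}$ and supported in $\{|p|<2\rho\}$.

\subsection{Proof of Proposition \ref{fiber}}
We use a product argument in the spirit of Kislev and Shelukhin \cite{KiS}, followed by a passage from the fibers to the total space, as in Viterbo's inverse reduction inequalities \cite{V3}.

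Let $S$ be the GFQI of the graph of $\varphi_H$, and $S_q$ its restriction over $\{q\}\times S^n$. Then $-S_q$ generates $\{(p',q-q')\}$, so it is the GFQI of the lift of $H(q+\cdot,\cdot)$. Represent $q$ by a vector of length at most $\sqrt n/2$ and put $F(p)=\beta_\rho(p)\langle q,p\rangle$. The time-one map of $H(q+\cdot,\cdot)$ is $\varphi_F^{-1}\varphi_H\varphi_F$, and $|F|\le\sqrt n\,\rho$. Fix $b>\sigma_\K(\widetilde H)+2\sqrt n\,\rho$. Proposition \ref{sigma} gives $b>0$ and
\[
\ell_\K(-S_q)>-b\quad\text{for all }q .
\]

Write $\rH(f,c)$ for the cohomology of the domain of $f$ relative to $\{f\le c\}$, and fix $\e>0$. We claim that
\begin{equation}\label{torsion}
\rH(S_q,c+b+\e)\longrightarrow\rH(S_q,c)\quad\text{is zero for all }c\ge0 .
\end{equation}
Since $H\ge0$, Lemma \ref{deform} allows us to assume for this claim that $S_q\ge Q-\e$, after a fiber-preserving diffeomorphism. Multiply by a lift to $\rH(-S_q,-b)$ of the Thom class of $-S_q$, and then restrict:
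\[
\rH(S_q,c+b+\e)\longrightarrow\rH(S_q\ominus S_q,c+\e)\longrightarrow\rH(S_q\ominus Q,c)\cong\rH(S_q,c).
\]
The lift restricts to the Thom class of $-Q$, so the composite is the map in \eqref{torsion}. The Lagrangian generated by $S_q$ is embedded, so $0$ is the only critical value of $S_q\ominus S_q$. Hence the second group vanishes, which proves the claim.

Triangulate $\T^n$ so finely that $|S_q-S_{q'}|\le\e$ whenever $q,q'$ lie in one simplex. Let $E_j$ be the part of the domain of $S$ over the $j$-skeleton, and put $b'=b+3\e$. The group $\rH^*(E_j,E_{j-1}\cup(E_j\cap S^c))$ is a direct sum over the $j$-simplices $\Delta$. On each summand, the restriction from level $c+b'$ to level $c\ge0$ factors through
\[
\rH^*(\Delta,\partial\Delta)\otimes\rH(S_q,c+b+2\e)\longrightarrow\rH^*(\Delta,\partial\Delta)\otimes\rH(S_q,c+\e),\qquad q\in\Delta ,
\]
which is zero by \eqref{torsion}. So a class defined relative to $E_{j-1}\cup S^{c+b'}$ lifts, after restriction to level $c$, to a class relative to $E_j\cup S^c$. Doing this for $j=0,\dots,n$ shows that $\rH(S,(n+1)b')\to\rH(S,0)$ is zero. Thus $\mu u$ does not lift to $\rH(S,(n+1)b')$, which means that $c(\mu,S)\le(n+1)b'$. \qed

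\subsection{Proof of Proposition \ref{barriers}}
A Hamiltonian compactly supported in an open set is bounded above by a nonnegative one with the same property. Since $c_+$ is monotone and $\gamma_\K(\id,\varphi)=c_+(\varphi)+c_+(\varphi^{-1})$, Proposition \ref{fiber} gives the following criterion. A closed set $Z$ is a barrier if, for each $\rho$, the numbers $\sigma_\K(\widetilde H)$ are bounded above uniformly in $\K$ and in $H$ compactly supported in $\{|p|<\rho\}\setminus Z$.

Take $\Phi,\pi,\Lambda$ from Lemma \ref{model} with $r=1/10$. We use them twice, exchanging the roles of $q$ and $p$.

(1) Let $Z_1$ be the image of $\Lambda$ under $\rT^*\R^n\to\rT^*\T^n$. Lemma \ref{local}, with $N=\T^n$, gives a compact $\Q$-carrier $A_1$ disjoint from $Z_1$. Given $\rho$, consider
\[
\Sigma(p,w)=\Phi(w)-\beta_\rho(p)\langle p,\pi(w)\rangle\quad\text{on }S^n\times W.
\]
Over $\{|p|<\rho\}$ the set $L_\Sigma$ is $\{(p,-q):(q,p)\in\Lambda\}$. So if $H$ is supported in $\{|p|<\rho\}\setminus Z_1$, the support of $\widetilde H$ misses $L_\Sigma$. Lemma \ref{family} then bounds $\sigma_\K(\widetilde H)$ uniformly in characteristic $2$.

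(2) Take a smooth map $\jmath:\T^n\to\R^n$ with $\jmath(q)=q$ for $|q|\le2r$, and put
\[
\Sigma'(q,w)=\Phi(w)+\langle\jmath(q),\pi(w)\rangle\quad\text{on }\T^n\times W.
\]
By Lemma \ref{family}, $A_2=L_{\Sigma'}$ is a compact $\F_2$-carrier. Its lift $\widetilde A_2$ is closed in $\rT^*S^n$ and coincides with $\Lambda$ in $\{|\eta|<2r\}$. So it meets the zero section in a twisted circle.

The Euclidean norm $|\eta|$ extends continuously by zero to $\rT^*_\infty S^n$, so $O=\{|\eta|<r\}\cup\rT^*_\infty S^n$ is open. Lemma \ref{local}, with $N=S^n$, gives a compact set $A\subset O\setminus\widetilde A_2$ which is a carrier, with one constant, in all characteristics $\ne2$. Let $Z_2$ be the image of $A\cap\rT^*\R^n$ in $\rT^*\T^n$ under $(x,\eta)\mapsto(-\eta,x)$. It is closed, contained in $\{|q|\le r\}$ and disjoint from $A_2$. If $H$ is compactly supported off $Z_2$, then $\widetilde H$ is supported off $A$. Hence $Z_2$ is a barrier. \qed

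\subsection{Proof of Theorem \ref{main}}
Translate $A_2$ and $Z_2$ in $q$ by $(1/2,0,\dots,0)$. Then $Z_1$ and $Z_2$ lie over disjoint closed balls. Choose $\chi_1,\chi_2:\T^n\to[0,1]$ with disjoint supports, equal to $1$ near the respective balls. Choose $h_i:\rT^*\T^n\to[0,1]$ compactly supported off $Z_i$ and equal to $1$ near $A_i$. The Hamiltonian
\[
G_i=\chi_i(q)\,(1-h_i)
\]
has complete flow, equals $1$ near $Z_i$ and is supported off $A_i$. So $\sigma_\Q(\tau G_1)$ and $\sigma_{\F_2}(\tau G_2)$ are bounded above independently of $\tau$. Fix $\tau>0$ so large that both are less than $\tau/4$. By Lemma \ref{ell}(5) there are $s_1,s_2>0$ with
\[
\sigma_s(\tau G_1)<\tau/4\quad\text{for all }s\le s_1,\qquad\sigma_{s_2}(\tau G_2)<\tau/4 .
\]

We rescale $G_2$ to bring these two ranges together. Choose an integer $m$ with $s:=s_2/m\le s_1$. Put $G_3(q,p)=G_2(q,mp)$ and $Z_3=\{(q,p):(q,mp)\in Z_2\}$. Then $Z_3$ is still a barrier in characteristic $\ne2$, and $S_{(\tau/m)G_3}=\frac1mS_{\tau G_2}$. By Proposition \ref{sigma}(2) and Lemma \ref{ell}(2),
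\[
\sigma_s(\tau G_3)\le m\,\sigma_s\big(\tfrac\tau mG_3\big)=\sigma_{s_2}(\tau G_2)<\tau/4 .
\]
The functions $G_1$ and $G_3$ have disjoint supports. So $G=G_1+G_3$ takes values in $[0,1]$, equals $1$ near $Z_1\cup Z_3$, and satisfies $\sigma_s(\tau G)<\tau/2$.

Choose $\rho$ so that $\varphi_G^t(0_{\T^n})\subset\{|p|<\rho\}$ for $0\le t\le\tau$, and define
\[
H_0=\beta_\rho(p)\,(1-G),\qquad X=\supp H_0,\qquad U=\{|p|<2\rho\}\setminus(Z_1\cup Z_3).
\]
Then $X\subset U$. Since $U$ avoids both barriers, one constant bounds $\gamma_\K$ on $\Ham_0(U)$ for all fields.

Near the trajectories issuing from the zero section we have $-\tau H_0=\tau G-\tau$. Therefore
\begin{equation}\label{negative}
\sigma_s(-\tau H_0)<-\tau/2 .
\end{equation}
By Lemma \ref{ell}(2) and Proposition \ref{sigma}(2), for every integer $j\ge1$,
\[
\sigma_\Z(j\tau H_0)\ \ge\ \sigma_s(j\tau H_0)\ \ge\ -\sigma_s(-j\tau H_0)\ \ge\ -j\,\sigma_s(-\tau H_0)\ >\ j\tau/2 .
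\]

Now let $H$ be as in (2). If $\sigma_\Z(tH)<t$ for some $t>0$, then $\supp(1-H)$ is a $\Z$-carrier by Lemma \ref{absorb}. This set misses $X$, so the numbers $\sigma_\Z(j\tau H_0)$ would be bounded, a contradiction. Hence
\begin{equation}\label{exact}
t\le\sigma_\Z(tH)\le d^H(\id,\varphi^t_H)\le t\qquad\text{for all }t\ge0 .
\end{equation}
Negative times follow by the symmetry of $d^H$.

Finally apply $(q,p)\mapsto(q,\lambda p)$ with $\lambda$ small. This preserves \eqref{exact}, and also \eqref{negative} with $s,\tau$ replaced by $\lambda s,\lambda\tau$. It moves $U$ into $\{|p|<\e\}$ and reduces the bound on $\gamma_\K$ to $\e$. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{pairs}]
Take $H$ as in Theorem \ref{main}, supported in $U$, with $\e=1/2$. Let $h(p)\ge0$ have maximum $1$ and be supported in $\{1/2<|p|<1\}$. Put $F=bH+ah$. For $t\ge0$ we have $\sigma_\Z(tF)=\sigma_\Z(tbH)=tb$ and $\Osc F=b$, so $d^H(\id,\varphi_F^t)=tb$. The function $ta\,h$ generates the graph of $\varphi^{ta}_h$, so $\gamma_\K(\id,\varphi_h^{ta})=ta$. The triangle inequality gives $|\gamma_\K(\id,\varphi^t_F)-ta|\le1/2$.
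\end{proof}

\begin{proof}[Proof of Corollary \ref{flats}]
Apply Theorem \ref{main} with $\e_j=2^{-j}\e$, $j\ge1$. Translate the resulting Hamiltonians in $p$ to obtain $F_j$ supported in pairwise disjoint sets $\{|p-p_j|<\e_j\}$. Let $\varphi_t$ be the time-one map of $\sum t_jF_j$. Then $\gamma_\K(\id,\varphi_t)\le\sum\e_j=\e$ and $d^H(\id,\varphi_t)\le\max t_j-\min t_j$.

Let $F$ be any compactly supported Hamiltonian generating $\varphi_t$. After translating $p_j$ to $0$, Proposition \ref{sigma}(3) and \eqref{exact} give $\int\max F\ge t_j$ whenever $t_j\ge0$. The same argument for $\varphi_t^{-1}$ gives $\int\min F\le t_j$ whenever $t_j\le0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{homog}]
Take $H$ as in Theorem \ref{main}, supported in $U$. Then $\gamma_\infty(\id,\varphi_H)=0$, so $\overline H=0$. Put $H_{0,k}(q,p)=H_0(kq,p)$. A GFQI for $-(\tau/k)H_{0,k}$ is $\frac1kS_{-\tau H_0}(kq,\xi)$. Lifts of the Thom class pull back under $q\mapsto kq$, so \eqref{negative} holds with $(s,\tau,H_0)$ replaced by $(s/k,\tau/k,H_{0,k})$. Since $H_k=1$ near $\supp H_{0,k}$, the proof of \eqref{exact} applies to $H_k$.
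\end{proof}

\begin{Rem}
The formula $\gamma=c(\mu,S)-c(1,S)$ also makes sense in integral cohomology. For $H\ge0$ and $t\ge0$ one then has $c(1,S)\ge0$, while $c(\mu,S)$ is at most its value over $\Q$. So the conclusion $\gamma_\infty(\id,\varphi_H)=0$ of Theorem \ref{main} holds with this reading too. We make no such claim for the symmetrized integral norm of \cite{KaS}.
\end{Rem}

\end{document}
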